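\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Structural Analysis of Circuits with Generalised Elements\\ of Mixed and Changing Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The index of a field/circuit coupled system is usually obtained by classifying each device as inductance-, capacitance- or resistance-like. This paper replaces the classification by one sign condition on the two leading terms of the device's high-frequency response, called admissibility. For well-posed circuits of admissible nonlinear multiports, the differential index is at most two whenever it exists. A subspace that generalises CV-loops and LI-cutsets decides between index one and two. If a device changes its type along the solution, the differential index need not exist. We prove that the same alternative then holds for the perturbation index, with no constant rank assumption, under a sector condition that is automatic for one-ports. Finally, admissibility is shown to be necessary, and the linear time-invariant elements that keep every regular circuit at index at most two are characterised.
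\end{abstract}

\section{Introduction}

Modified Nodal Analysis (MNA) describes a circuit by a system of Differential Algebraic Equations (DAEs). For lumped passive elements, the index of this system is at most two. It equals two exactly if there is a loop of capacitors and voltage sources (CV-loop) or a cutset of inductors and current sources (LI-cutset) \cite{ET}. Cortes Garcia, De Gersem and Sch\"ops \cite{CDS} extended this theorem to inductance-like elements, a class that contains the discretised magnetoquasistatic A* and T-$\Omega$ formulations. Cortes Garcia, Sch\"ops, Strohm and Tischendorf \cite{CSST} widened that class and added capacitance-like and resistance-like elements. Under strong monotonicity assumptions they obtained the corresponding upper bounds. These classes continue to be used, e.g.\ for waveform relaxation \cite{CP}. Related topological results treat port-Hamiltonian formulations \cite{GBJR} and controlled sources \cite{CFJSS}.

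Two kinds of devices are explicitly left out in \cite[Section 3]{CSST}: multiports whose ports are of different types, and devices whose type depends on the working point. For linear dissipative Hamiltonian systems the bound two is known without any classification \cite{MMW}, and for time-varying coefficients under constant rank assumptions \cite{Scholz}. A change of type, however, is a change of rank. It produces a critical point, which lies outside the regularity regions of the usual index theory \cite{ELM}.

This paper treats both kinds of devices and determines which hypothesis on the elements is needed.
\begin{itemize}
\item Theorem~\ref{th:diff} gives the differential index of circuits of admissible elements. It contains the index bounds of \cite{CDS,CSST} and also covers mixed multiports, ideal transformers and gyrators.
\item Theorem~\ref{th:pert} gives the perturbation index of nonlinear circuits along any smooth solution. The solution may pass through arbitrarily many changes of type.
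\item Theorem~\ref{th:nec} is the converse. In particular, a nonlinear one-port in state-space form, with arbitrary internal dynamics, yields perturbation index at most two in every well-posed circuit of admissible one-ports and ideal couplers if and only if it is admissible itself.
\end{itemize}
The sign condition is modelled on a familiar property of the first two Markov parameters of passive linear systems, see \cite{CHS}. The main technical step is a maximum norm estimate for degenerate nonlinear equations, Proposition~\ref{prop:apriori}.

Section~\ref{sec:dae} fixes the index concepts. Section~\ref{sec:circuit} introduces the elements and determines the differential index, and Section~\ref{sec:field} shows that a large class of field models is admissible. Changes of type and the converse are analysed in Section~\ref{sec:index}. Section~\ref{sec:ex} gives examples that delimit the results, and Section~\ref{sec:concl} concludes.

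\section{Differential Algebraic Equations}\label{sec:dae}

Consider a system
\begin{equation}\label{eq:dae}
F(z',z,t)=0 .
\end{equation}
Subscripts on functions denote partial derivatives. Definiteness of a matrix refers to its quadratic form and does not include symmetry.

\begin{assumption}[Smoothness]
All given functions are defined on open sets. They and all reference solutions are infinitely differentiable.
\end{assumption}

Let $\Lk_k$ be the set of all $(t,z,z')$ for which there are values $z'',\dots,z^{(k+1)}$ such that $F$ and its first $k$ total time derivatives vanish.

\begin{definition}[Differential index \cite{BCP}]
The differential index of \eqref{eq:dae} is the least $k$, if there is one, such that $\Lk_k$ is the graph of a continuous function $z'=\Phi(z,t)$.
\end{definition}

\begin{definition}[Perturbation index \cite{HLR}]\label{def:pert}
Let $z$ be a solution on $\I=[t_0,t_{\mathrm{end}}]$. The perturbation index along $z$ is the least $k\ge1$ for which there are $c,\eps_0>0$ with the following property. Let $\tilde z$ be a $C^1$ function on $[t_0,t_1]\subset\I$ with defect $\delta=F(\tilde z',\tilde z,t)$ of class $C^{k-1}$. Then
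\begin{equation}\label{eq:pert}
\max_{[t_0,t_1]}|\tilde z-z|\le c\,\eps
\qquad\text{whenever}\qquad
\eps:=|\tilde z(t_0)-z(t_0)|+\|\delta\|_{C^{k-1}[t_0,t_1]}\le\eps_0 .
\end{equation}
\end{definition}

Our lower bounds for the perturbation index use one test perturbation.

\begin{lemma}[Test perturbation]\label{lem:test}
Let $(x,u)$ solve $x'=f(x,u,t)$, $0=h(x,u,t)$, and let $h_ud=0$ at $t_*\in\I$ for some vector $d\neq0$. Then \eqref{eq:pert} fails for $k=1$. If moreover $h_ud=O(|t-t_*|^2)$ along the solution and $h_xf_ud=0$ at $t_*$, then it also fails for $k=2$. Only defects of the algebraic equation near $t_*$ are needed.
\end{lemma}

\begin{proof}
Take $0\ne\theta\in C_c^\infty(0,1)$ and intervals $[t_\eps,t_\eps+\eps]\subset\I$ containing $t_*$. Put $\theta_\eps(t)=\eps^2\theta((t-t_\eps)/\eps)$ and $\tilde u=u+\theta_\eps d$. Let $\tilde x$ solve the differential equation with $\tilde u$, where $\tilde x=x$ up to time $t_\eps$. On $[t_\eps,t_\eps+\eps]$ we have $\tilde x-x=O(\eps^3)$, and the defect $\delta=h(\tilde x,\tilde u,t)$ satisfies
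\[
\delta=\theta_\eps h_ud+O(\eps^3),\qquad
\delta'=\theta_\eps'\,h_ud+\theta_\eps\Big(h_xf_u+\ddt h_u\Big)d+O(\eps^3).
\]
So $\delta=O(\eps^3)$, and under the additional hypotheses $\delta'=O(\eps^3)$. But $\max|\tilde u-u|$ is a fixed positive multiple of $\eps^2$.
\end{proof}

\section{Circuit System}\label{sec:circuit}

Let $A$ be the reduced incidence matrix of a connected circuit; it has full row rank. Every branch is a port of some element, and sources count as elements. With node potentials $e$, branch voltages $v$ and branch currents $i$, the circuit system consists of Kirchhoff's laws
\begin{equation}\label{eq:kirch}
Ai=0,\qquad v=A^\top e
\end{equation}
and the equations of the elements. Since $e$ is a linear function of $v$, it need not be considered separately.

\subsection{Generalised Element}

At each port of an $n$-port, one of voltage and current is declared the input and the other the output. This gives vectors $a,b\in\R^n$ with $a^\top b=v^\top i$. The internal variables are denoted by $x$, and $z=(x,a,b)$.

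\begin{definition}[Generalised element]\label{def:el}
A generalised element is a DAE $F(z',z,t)=0$ of $\dim x+n$ equations with two properties.
\begin{itemize}
\item[(E1)] At most one differentiation yields equations
\begin{equation}\label{eq:el}
x'=\chi(a',z,t),\qquad b'=g(a',z,t),
\end{equation}
with $\chi,g$ defined for all $a'\in\R^n$. That is, the residuals of \eqref{eq:el} are linear combinations of $F$ and $\ddt F$ with smooth coefficients.
\item[(E2)] The input is free: if $F=\ddt F=0$ is solvable at $(t,z)$, then every smooth solution of \eqref{eq:el} through $(t,z)$ solves $F=0$ locally.
\end{itemize}
\end{definition}

To such an element we attach the $n\times n$ matrices
\begin{equation}\label{eq:GM}
G=g_{a'},\qquad M=g_x\chi_{a'}+g_a+g_bG .
\end{equation}
In the linear time-invariant case, inserting exponentials into \eqref{eq:el} shows that the transfer function from $a$ to $b$ is $Z(s)=G+M/s+O(s^{-2})$.

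\begin{definition}[Admissible element]
A vector $\alpha\in\R^n$ is \emph{lossless} if $\alpha^\top G\alpha=0$, and \emph{ideal} if in addition $\alpha^\top M\alpha=0$. The element is \emph{admissible} if, at all arguments,
\[
\alpha^\top G\alpha\ge0\ \text{ for all }\alpha,\qquad \alpha^\top M\alpha\ge0\ \text{ for all lossless }\alpha .
\]
It is \emph{strictly admissible} if, moreover, only $\alpha=0$ is ideal.
\end{definition}

\begin{example}\label{ex:basic}
\begin{itemize}
\item[(a)] For an inductance-like element of \cite{CDS} take $a=v$. Then $G=0$, and $M$ is the matrix that is assumed positive definite there.
\item[(b)] The strongly inductance-like ($a=v$) and strongly capacitance-like ($a=i$) elements of \cite{CSST} have $G=0$ and positive definite $M$. The strongly resistance-like ones have positive definite $G$.
\item[(c)] Independent sources are given by $b=b_{\mathrm{src}}(t)$. An \emph{ideal coupler} is given by $b=Ga$ with a constant skew-symmetric $G$; ideal transformers and gyrators are of this form. These elements are admissible and all their vectors are ideal.
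\end{itemize}
\end{example}

For a whole circuit, we stack the variables of all elements, so that $G$ and $M$ become block diagonal. Let $\K$ be the space of all $(a,b)$ that satisfy \eqref{eq:kirch} for some $e$. Its dimension is the number of branches, and $a^\top b=0$ on $\K$ by Tellegen's theorem.

Let the orthonormal columns of $B$ span the projection of $\K$ onto the inputs. Polarising $a^\top b=0$ shows that $B^\top b$ is a skew-symmetric linear function of $u=B^\top a$ on $\K$. Counting dimensions gives the standard representation (cf.\ \cite{SJ})
\begin{equation}\label{eq:dirac}
\K=\{(a,b):\ a=Bu,\ Ju+B^\top b=0\},\qquad J=-J^\top .
\end{equation}
The index will be governed by the space
\begin{equation}\label{eq:D}
\D=\{\alpha:\ (\alpha,G\alpha)\in\K\}=B\ker T,\qquad T=J+B^\top GB .
\end{equation}
For admissible elements $T$ is positive semidefinite. Hence $\ker T=\ker T^\top=(\im T)^\perp$, and every $\alpha\in\D$ is lossless in every element.

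\begin{assumption}[Well posedness]\label{ass:wp}
No nonzero $\alpha\in\D$ is ideal in every element.
\end{assumption}

For admissible elements this says that $\alpha^\top M\alpha>0$ on $\D\setminus\{0\}$. For strictly admissible elements and sources it is exactly the usual exclusion of loops of voltage sources and cutsets of current sources.

\begin{theorem}[Circuit index]\label{th:diff}
Let a circuit of admissible elements have a solution and fulfil Assumption~\ref{ass:wp} at all arguments.
\begin{itemize}
\item[(i)] If $\D=\{0\}$ everywhere, the differential index is at most 1.
\item[(ii)] If $\dim\D$ is a positive constant, the differential index is exactly 2.
\item[(iii)] Without any assumption on $\dim\D$, the set $\Lk_2$ is the graph of a function, and $\Lk_k=\Lk_2$ for all $k\ge2$. Thus the differential index is at most 2 whenever it exists.
\end{itemize}
\end{theorem}

\begin{proof}
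Put $p=u'$. By (E1) and \eqref{eq:dirac}, one differentiation gives
\begin{align*}
z'&=f(p,z,t):=\big(\chi(Bp,z,t),\,Bp,\,g(Bp,z,t)\big),\\
0&=h(p,z,t):=Jp+B^\top g(Bp,z,t).
\end{align*}
Here $h_p=T$ and $h_zf_p=B^\top MB$. With $\psi=h_zf+h_t$, a second differentiation gives $Tp'+\psi=0$. So the points of $\Lk_2$ satisfy
\begin{equation}\label{eq:level2}
h=0,\qquad \psi\perp\ker T .
\end{equation}

There is also a converse. Let $(t,z)$ lie in the projection of $\Lk_1$, and let $p,p',\dots$ be such that $h$ and its first $k-1$ total derivatives along $z'=f$ vanish. Solve $z'=f(p(t),z,t)$ with a polynomial $p(t)$ having these derivatives. By (E2) the solution satisfies all element equations, and it satisfies Kirchhoff's laws up to order $k$. Hence $(t,z,f(p,z,t))\in\Lk_k$.

If $d\in\ker T$ at some point, then the nonnegative function $d^\top Td$ has a minimum there. Therefore
\begin{equation}\label{eq:min}
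\text{all first partial derivatives of $d^\top Td$ vanish at that point.}
\end{equation}
Together with Assumption~\ref{ass:wp}, this yields
\begin{equation}\label{eq:pos}
d^\top\psi_pd=d^\top h_zf_pd=(Bd)^\top M(Bd)>0\qquad\text{for }0\ne d\in\ker T .
\end{equation}

\emph{Uniqueness and (i).} Fix $(z,t)$. The map $h$ is continuous and monotone in $p$. Its zero set $\mathcal U$ is therefore closed and convex, because $h(p)=0$ is equivalent to $\langle h(q),q-p\rangle\ge0$ for all $q$. If $p_0\neq p_1$ lie in $\mathcal U$, then $d=p_1-p_0$ lies in $\ker T$ along the whole segment between them. By \eqref{eq:pos}, $d^\top\psi$ increases strictly on this segment and cannot vanish at both ends. Hence \eqref{eq:level2} has at most one solution $p$, and $\Lk_2$ is a graph. In case (i), $\mathcal U$ itself has at most one point, which depends continuously on $(z,t)$ by the implicit function theorem.

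\emph{Proof of (ii).} Suppose that $\mathcal U\ne\emptyset$. By the constant rank theorem, $\mathcal U$ is a manifold of dimension $\dim\D$. Being closed and convex, it is an affine space $p_0+D$. By the converse above, $\Lk_1$ is not a graph. Monotonicity gives $\langle h(p),p-p_0-d\rangle\ge0$ for all $p$ and all $d\in D$. Hence $h(p)\perp D$, and so $\ker T=D$, for all $p$.

Now fix $(p_*,z_*,t_*)$ belonging to a point of $\Lk_2$. Let $Q(z,t)$ be the orthogonal projector onto $\ker T(p_*,z,t)$, which is smooth. The $p$-Jacobian of $h+Q\psi$ at the fixed point is $T+Q\psi_p$. If it annihilates $d$, then $Td=0$ and $Q\psi_pd=0$ by orthogonality, so $d=0$ by \eqref{eq:pos}. Thus $h+Q\psi=0$ has a smooth local solution $p(z,t)$. Whenever $\mathcal U\ne\emptyset$ at $(z,t)$, we have just seen that $Qh=0$ for all $p$. Then $p(z,t)$ is the unique solution of \eqref{eq:level2}. This proves continuity.

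\emph{Proof of (iii).} Take a point of $\Lk_2$, and let $Q$ be the orthogonal projector onto $D=\ker T$ there. Suppose that $p',\dots,p^{(j-1)}$ have been chosen so that $h,\dots,h^{(j-1)}$ vanish; for $j=2$ this is possible. Adding $d\in D$ to $p^{(j-1)}$ preserves these equations. It changes $h^{(j)}$ by
\[
(jT'+h_zf_p)d,\qquad\text{plus $h_{pp}[d,d]$ if $j=2$,}
\]
where $T'$ is the total time derivative of $T$.

The trilinear form $d_1^\top h_{pp}[d_2,d_3]$ on $D$ is symmetric in its last two arguments. By \eqref{eq:min} it is skew in the first two, so it vanishes. By \eqref{eq:min} and \eqref{eq:pos}, $Q(jT'+h_zf_p)$ is positive definite on $D$. We can thus choose $d$ so that $Qh^{(j)}=0$. Since $p^{(j)}$ enters $h^{(j)}$ as $Tp^{(j)}$, we can then choose it so that $h^{(j)}=0$. By induction and the converse above, the point lies in every $\Lk_k$.
\end{proof}

\begin{corollary}[Mixed multiports]\label{cor:top}
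Consider a solvable circuit of sources and strictly admissible elements, without loops of voltage sources or cutsets of current sources. Let each element have any number of L-ports ($a=v$), C-ports ($a=i$) and R-ports, with $G=\operatorname{diag}(0,0,G_R)$ and $G_R$ positive definite. Then the differential index is at most 1 if there is no loop of C-ports and voltage sources and no cutset of L-ports and current sources. Otherwise it is 2.
\end{corollary}

\begin{proof}
The pairs $(\alpha,G\alpha)$ with $\alpha\in\D$ are the solutions of \eqref{eq:kirch} whose currents are supported on C-ports and voltage sources and whose voltages are supported on L-ports and current sources. This space is constant, and it is spanned by the loops and cutsets named above.
\end{proof}

\begin{remark}[Relation to earlier results]
The upper bounds in (i) and (ii) use only (E1), and (i) does not use the condition on $M$. By Example~\ref{ex:basic} they contain the bounds of \cite{CSST}.

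The conventional MNA of \cite{CDS} has no unknowns for capacitor currents. To recover it, write $A_{\mathrm C}=A_{\mathrm F}X$, where F is a spanning forest of the capacitors and $X$ has full row rank. Merge the capacitors into one element on F with charge function $Xq(X^\top v_{\mathrm F},t)$. Its capacitance matrix is positive definite. As $A_{\mathrm F}$ has full column rank, all unknowns that are absent from the conventional MNA are explicit functions of the others and of $t$. So the two systems have the same index, up to the distinction between 0 and 1. Corollary~\ref{cor:top} then gives the circuit index theorem of \cite{CDS}, in which CV-loops contain at least one voltage source.
\end{remark}

\subsection{Elements of Changing Type}

If $\dim\D$ varies, the function in Theorem~\ref{th:diff}(iii) can be discontinuous, see Example~\ref{ex:cubic}. We then use the perturbation index. It depends on how the equations are written, so we fix the \emph{state-space form}
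\begin{equation}\label{eq:ss}
x'=\chi(x,a,t),\qquad b=r(x,a,t).
\end{equation}
This is a generalised element with $G=r_a$ and $M=N+\ddt G$, where $N=r_x\chi_a$. If $G$ is positive semidefinite everywhere, then $\alpha^\top(\ddt G)\alpha=0$ for lossless $\alpha$, as in \eqref{eq:min}. Admissibility and ideal vectors can therefore be tested with $N$ in place of $M$.

A matrix $S$ is called \emph{$\gamma$-sectorial} if it is positive semidefinite and
\[
|\beta^\top S\alpha|^2\le\gamma^2(\alpha^\top S\alpha)(\beta^\top S\beta)\qquad\text{for all }\alpha,\beta .
\]
This property is preserved under $S\mapsto E^\top SE$ and under block diagonal sums. Symmetric positive semidefinite matrices are 1-sectorial.

\begin{assumption}[Sector condition]\label{ass:sector}
Each element has the form \eqref{eq:ss} and fulfils the following.
\begin{itemize}
\item[(S1)] Near each argument there are a constant skew-symmetric matrix $G_0$ and a constant $\gamma$ such that $G-G_0$ is $\gamma$-sectorial.
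\item[(S2)] $\beta^\top N\alpha=\alpha^\top N\beta$ for all lossless $\alpha,\beta$.
\end{itemize}
\end{assumption}

Both conditions hold for every admissible one-port \eqref{eq:ss}, for ideal couplers, and for multiports \eqref{eq:ss} with positive definite $G$.

\section{Refined Systems}\label{sec:field}

For energy-based field models the hypotheses can be verified once and for all.

\begin{prop}[Energy-based element]\label{prop:energy}
Consider
\[
\begin{pmatrix}-\ddt\phi(x)\\ b\end{pmatrix}
=\begin{pmatrix}J_{11}&J_{12}\\-J_{12}^\top&J_{22}\end{pmatrix}\begin{pmatrix}x\\a\end{pmatrix}
+\nabla_{(x,a)}\Psi(x,a,t),
\]
where the block matrix is constant and skew-symmetric, $\phi_x$ is symmetric positive definite, and $\Psi$ is convex in $(x,a)$. Solved for $x'$, this is an admissible element fulfilling Assumption~\ref{ass:sector}. It is strictly admissible if $J_{12}$ has full column rank.
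\end{prop}

\begin{proof}
We have $G=J_{22}+\Psi_{aa}$, which gives (S1) with $G_0=J_{22}$ and $\gamma=1$. If $\alpha$ is lossless, then $(0,\alpha)$ lies in the kernel of the positive semidefinite Hessian of $\Psi$. For lossless $\alpha,\beta$ it follows that
$\beta^\top N\alpha=(J_{12}\beta)^\top\phi_x^{-1}(J_{12}\alpha)$.
\end{proof}

An instance is the spatial discretisation of the full Maxwell equations with electric and magnetic ports,
\begin{align*}
\ddt\mathbf d(\mathbf e)&=\mathbf C^\top\mathbf h-\mathbf j(\mathbf e)+X_1i_1, & v_1&=X_1^\top\mathbf e+v_{\mathrm{lead}}(i_1,t),\\
\ddt\mathbf b(\mathbf h)&=-\mathbf C\mathbf e+X_2v_2, & i_2&=X_2^\top\mathbf h+i_{\mathrm{leak}}(v_2,t).
\end{align*}
Here $\mathbf C$ is the discrete curl, and the coupling matrices $X_1,X_2$ have full column rank. The differential permittivity and permeability matrices are symmetric positive definite. The functions $\mathbf j$, $v_{\mathrm{lead}}$ and $i_{\mathrm{leak}}$ are gradients of convex functions.

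For $v_{\mathrm{lead}}=i_{\mathrm{leak}}=0$ this is a single element with both C-ports and L-ports, to which Corollary~\ref{cor:top} applies. With a power law $v_{\mathrm{lead}}=i_1^{2k+1}$, $k\ge1$, as used for superconducting leads, a port is resistive for $i_1\ne0$ and capacitive for $i_1=0$. It then changes its type at every zero crossing of the current.

\section{DAE Index Analysis}\label{sec:index}

\subsection{A Maximum Norm Estimate}

Near a change of type, the circuit equations will reduce to $\ddt H(y,t)+y=\text{defect}$, where the Jacobian $H_y$ is sectorial but may degenerate in an arbitrary way. We need to bound $y$ by the defect without any control of $y'$. The first step is a weak form of the angle-boundedness of Br\'ezis and Browder \cite{BB}.

\begin{lemma}[Three-point inequality]\label{lem:three}
Let $H$ be a $C^1$ map with $\gamma$-sectorial Jacobian on a convex subset of $\R^k$. For points $y_1,y_2,y_3$ of this set put $m_{jl}=\langle H(y_j)-H(y_l),y_j-y_l\rangle\ge0$. Then, with $\sigma=192(1+\gamma)$,
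\[
|\langle H(y_1)-H(y_2),\,y_3-y_2\rangle|\le\sigma\,(m_{12}+m_{23}+m_{13}).
\]
\end{lemma}

\begin{proof}
Denote the inner product on the left by $\omega$ and the sum on the right by $m$. Let $E=[\,y_1-y_2\ \ y_3-y_2\,]$. On the triangle with vertices $0,e_1,e_2$ in $\R^2$ define
\[
K(p)=E^\top\big(H(y_2+Ep)-H(y_2)\big).
\]
The Jacobian of $K$ is $\gamma$-sectorial. Hence $K$ is monotone and $|\operatorname{curl}K|\le\gamma\operatorname{div}K$. We have $K(0)=0$, $K(e_1)=(m_{12},\omega)$ and $K(e_2)=(\omega',m_{23})$, where $\omega+\omega'=m_{12}+m_{23}-m_{13}$.

The map $\tilde K(p)=K(p)-\omega(-p_2,p_1)$ is also monotone, and $|\tilde K|\le2m$ at the vertices. For every vertex $q$ this gives
\[
\langle\tilde K(p),q-p\rangle\le\langle\tilde K(q),q-p\rangle\le3m .
\]
The left-hand side is affine in $q$, so it is at most $3m$ for all $q$ in the triangle. The disc with centre $(\frac14,\frac14)$ and radius $\frac18$ has distance $\frac18$ from the boundary. Hence $|\tilde K|\le24m$ on this disc.

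By the theorems of Gauss and Stokes, the means over the disc of $\operatorname{div}\tilde K=\operatorname{div}K$ and of $\operatorname{curl}\tilde K=\operatorname{curl}K-2\omega$ have modulus at most $384m$. Therefore $2|\omega|\le384(1+\gamma)m$.
\end{proof}

\begin{prop}[A priori estimate]\label{prop:apriori}
For all $k$ and $\gamma$ there is an $\eta>0$ with the following property. Let $y:[t_1,t_2]\to\R^k$ be continuous and $Y=\max|y|$. Let $H$ be a $C^1$ map on $\{|y|\le Y\}\times[t_1,t_2]$ with $\gamma$-sectorial Jacobian $H_y$, and let $w(t)=H(y(t),t)$ be $C^1$. If
\[
|y(t_1)|\le\eta Y,\qquad |H_t|\le\eta Y,\qquad |w'+y|\le\eta Y
\]
everywhere, then $Y=0$.
\end{prop}

The dependence on $k$ is to be expected, since estimates of this kind fail for unbounded generators in Hilbert spaces \cite{Baillon}. The proof counts directions on a sphere, in the spirit of the length bounds for steepest descent curves in \cite{MP}.

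\begin{proof}
Suppose that $Y>0$ and $\eta\le\frac12$. After scaling $y$ and $H$, and shortening and shifting the interval, we have $Y=1$, $t_2=0$ and $|y(0)|=1$. Extend $y$, $H$ and $w$ to $t<t_1$ by their values at $t_1$. Then $w$ is bounded and piecewise $C^1$ on $(-\infty,0]$, with $|w'+y|\le\eta$, $|w'|\le2$ and $|w'(0)|\ge\frac12$. Put
\[
m(s,t)=-\langle w(s)-w(t),\,w'(s)-w'(t)\rangle .
\]

Let $s_1,s_2,s_3\in[-\tau,0]$, and apply monotonicity and Lemma~\ref{lem:three} to $H(\cdot,0)$ at the points $y(s_j)$. We have $|H(y(s_j),0)-w(s_j)|\le\eta\tau$. Replacing $H(y(s_j),0)$ by $w(s_j)$ and $y(s_j)$ by $-w'(s_j)$ therefore changes each inner product by at most $8\eta\tau$. With $\kappa=8(1+3\sigma)\eta$ we obtain
\begin{align}
m(s_1,s_2)&\ge-\kappa\tau,\label{eq:mono}\\
|\langle w(s_1)-w(s_2),w'(s_3)-w'(s_2)\rangle|&\le\sigma\sum_{j<l}m(s_j,s_l)+\kappa\tau.\label{eq:sect}
\end{align}

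\emph{Step 1: the curve cannot nearly close up.} Put $W(\tau)=w(-\tau)-w(0)$. Let $\Delta$ be the diameter of $w([-\tau,0])$ and $\bar w$ the mean of $w$ on $[-\tau,0]$. The mean of $m$ over $[-\tau,0]^2$ equals
\[
-\frac2\tau\int_{-\tau}^0\langle w-\bar w,w'\rangle\,\mathrm dt
=\frac{|w(-\tau)-\bar w|^2-|w(0)-\bar w|^2}{\tau}\le\frac{2\Delta|W(\tau)|}{\tau}.
\]
Average \eqref{eq:sect} over all three variables, and move the average over $s_3$ inside the modulus. The mean of $w'$ is $-W(\tau)/\tau$, so
\[
\frac1\tau\int_{-\tau}^0\!\int_{-\tau}^0|\langle w(s_2)-w(s_1),w'(s_2)\rangle|\,\mathrm ds_2\,\mathrm ds_1\le(6\sigma+1)\Delta|W(\tau)|+\kappa\tau^2 .
\]
The inner integral is the total variation of $\frac12|w(\cdot)-w(s_1)|^2$, which is at least $\Delta^2/8$. Since $|W(\tau)|\le\Delta$, it follows that
\begin{equation}\label{eq:turn}
\Delta\le\Lambda|W(\tau)|\quad\text{whenever}\quad\kappa\tau^2\le|W(\tau)|^2,\qquad\text{where }\Lambda=48\sigma+16 .
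\end{equation}

\emph{Step 2: counting directions.} Cover the unit sphere of $\R^k$ by $n_0$ sets of diameter at most $\frac12$, and fix an integer $n_*>n_0(1+\log_{3/2}\Lambda)$. Put $\rho_j=16^{-j}$, and choose $\eta$ so small that $\kappa\le\rho_{n_*}^2$. This choice depends only on $k$ and $\gamma$.

The quotient $|W(\tau)|/\tau$ tends to $|w'(0)|\ge\frac12$ as $\tau\to0$ and to $0$ as $\tau\to\infty$. For $j=1,\dots,n_*$ let $\tau_j$ be the first $\tau$ at which it equals $\rho_j$, and put $W_j=W(\tau_j)$. Then $\tau_1<\dots<\tau_{n_*}$, and $|W(\tau)|\ge\rho_j\tau$ for $\tau\le\tau_j$. Let $j<l$. By \eqref{eq:turn},
\begin{equation}\label{eq:upper}
|W_j|\le\Lambda|W_l| .
\end{equation}

By \eqref{eq:mono}, the derivative of $|w(s-\tau_l)-w(s-\tau_j)|^2$ is at most $2\kappa\tau_l$ for $0\le s\le\tau_j$. Integration gives
\[
\rho_l^2(\tau_l-\tau_j)^2\le|W(\tau_l-\tau_j)|^2\le|W_l-W_j|^2+2\kappa\tau_j\tau_l .
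\]
Using $|W_l|=\rho_l\tau_l$ and $\kappa\le\rho_l^2$, we get
\[
2\langle W_j,W_l\rangle\le|W_j|^2+4\rho_l^2\tau_j\tau_l\le|W_j|^2+\tfrac14|W_j||W_l| .
\]
If the directions of $W_j$ and $W_l$ lie in the same set of the cover, then $\langle W_j,W_l\rangle\ge\frac78|W_j||W_l|$, and hence $|W_j|\ge\frac32|W_l|$. By \eqref{eq:upper}, each set therefore contains the directions of at most $1+\log_{3/2}\Lambda$ of the $W_j$. This contradicts the choice of $n_*$.
\end{proof}

\subsection{DAE Index at Changes of Type}

\begin{theorem}[Perturbation index]\label{th:pert}
Let a circuit of admissible elements fulfil Assumption~\ref{ass:sector}, and let $z$ be a smooth solution on $\I$. The perturbation index along $z$ is
\begin{itemize}
\item[(i)] equal to 1 if and only if $\D=\{0\}$ at every point of the solution,
\item[(ii)] at most 2 if and only if Assumption~\ref{ass:wp} holds at every point of the solution.
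\end{itemize}
No condition is imposed on how $\dim\D$ varies.
\end{theorem}

\begin{proof}
\emph{Step 1: the perturbed system.} Allow defects $\delta$ in \eqref{eq:kirch} and in both equations of \eqref{eq:ss}. Since $A$ has full row rank, there are linear functions $\delta_a,\delta_b$ of $\delta$ with $(a-\delta_a,b-\delta_b)\in\K$. By \eqref{eq:dirac} the system becomes
\begin{equation}\label{eq:semi}
\begin{aligned}
x'&=f(x,u,t,\delta):=\chi(x,Bu+\delta_a,t)+\delta_x,\\
0&=h(x,u,t,\delta):=Ju+B^\top\big(r(x,Bu+\delta_a,t)+\delta_r-\delta_b\big).
\end{aligned}
\end{equation}
All other unknowns are smooth functions of $(x,u,t,\delta)$. Conversely, every defect in $h=0$ is produced by a defect $\delta_r$ of the same size. We have $h_u=T$ and $h_xf_u=B^\top NB$. Statement (i) now follows from the implicit function theorem and Gronwall's lemma in one direction, and from Lemma~\ref{lem:test} in the other.

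\emph{Step 2: local reduction.} Fix $t_*\in\I$ and work near the base point $(x(t_*),u(t_*),t_*,0)$. Let $D$ be the kernel of $T$ there, and split $u=u_0+u_1\in D\oplus D^\perp$. At the base point, $T$ maps $D^\perp$ bijectively onto itself. The $D^\perp$-component of $h=0$ can thus be solved for $u_1=U(x,u_0,t,\delta)$. There remains
\begin{equation}\label{eq:red}
x'=\bar f(x,u_0,t,\delta),\qquad 0=\bar h(x,u_0,t,\delta)\in D .
\end{equation}
Put $\bar T=\bar h_{u_0}$. At the base point, $U_{u_0}=0$ and $\bar T=0$, and $M_*:=\bar h_x\bar f_{u_0}$ is the compression of $B^\top NB$ to $D$. By admissibility and (S2), $M_*$ is symmetric positive semidefinite. It is definite exactly if Assumption~\ref{ass:wp} holds at $t_*$.

We claim that $\bar T$ is sectorial near the base point, with a uniform constant. By (S1), $T=J_1+S$, where $J_1=J+B^\top G_0B$ is constant and skew-symmetric and $S$ is $\gamma$-sectorial. For $d\in D$ we have $d^\top Sd=0$ at the base point. Hence $Sd=0$ there, and so $J_1d=0$. Consequently $\im J_1\subset D^\perp$.

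For $\alpha\in D$ put $\hat\alpha=\alpha+U_{u_0}\alpha$. Then $T\hat\alpha=\bar T\alpha\in D$. For $\alpha,\beta\in D$ it follows that
\[
\beta^\top\bar T\alpha=\hat\beta^\top S\hat\alpha+\hat\beta^\top J_1\hat\alpha,\qquad
\alpha^\top\bar T\alpha=\hat\alpha^\top S\hat\alpha .
\]
Moreover, $-J_1\hat\alpha$ is the $D^\perp$-component of $S\hat\alpha$, so
\[
|J_1\hat\alpha|\le|S\hat\alpha|\le\gamma\|S\|^{1/2}(\alpha^\top\bar T\alpha)^{1/2}.
\]
With the pseudoinverse $J_1^+$ we have $|\hat\beta^\top J_1\hat\alpha|\le\|J_1^+\|\,|J_1\hat\beta|\,|J_1\hat\alpha|$. Thus $\bar T$ is $\bar\gamma$-sectorial with $\bar\gamma=\gamma+\gamma^2\|J_1^+\|\sup\|S\|$, which proves the claim.

The smooth nonnegative functions $\alpha^\top\bar T\alpha$ vanish at the base point, and hence vanish to second order. By sectoriality the same is true for all entries of $\bar T$:
\begin{equation}\label{eq:flat}
\bar T=0\quad\text{and}\quad\nabla\bar T=0\quad\text{at the base point.}
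\end{equation}
If Assumption~\ref{ass:wp} fails at $t_*$, then $M_*d=0$ for some $d\ne0$. Lemma~\ref{lem:test}, applied to \eqref{eq:red}, shows that the index is not at most 2.

\emph{Step 3: the estimate.} Let Assumption~\ref{ass:wp} hold. If $D=\{0\}$, Gronwall's lemma gives \eqref{eq:pert} near $t_*$. Otherwise, transform $u_0$ and $\bar h$ with $M_*^{-1/2}$. This preserves sectoriality and makes $M_*$ the identity. Let $\eta$ be the constant of Proposition~\ref{prop:apriori} for $\dim D$ and $\bar\gamma$.

Consider a perturbed solution $(\tilde x,\tilde u)$ on a short interval $[t_1,t_2]$ near $t_*$. Let $\eps\le1$ be the sum of its deviation at $t_1$ and $\|\delta\|_{C^1}$. Suppose first that it stays in a small neighbourhood of the base point. Put $y=\tilde u_0-u_0$ and $Y=\max|y|$. Here and below, $c$ denotes constants independent of the perturbation. Gronwall's lemma gives
\begin{equation}\label{eq:gron}
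|\tilde x-x|\le c\big(\eps+(t_2-t_1)Y\big).
\end{equation}

Define
\[
H(\zeta,t)=\bar h\big(\tilde x(t),u_0(t)+\zeta,t,\delta(t)\big)-\bar h\big(\tilde x(t),u_0(t),t,\delta(t)\big).
\]
Its $\zeta$-Jacobian is $\bar\gamma$-sectorial. The derivatives $\tilde x'=\bar f$, $u_0'$ and $\delta'$ are bounded. By \eqref{eq:flat}, we therefore have $|H_t|\le\eta|\zeta|$ if the neighbourhood is small enough.

The perturbed solution satisfies \eqref{eq:red}, so $w=H(y,t)=-\bar h(\tilde x,u_0,t,\delta)$. Hence
\[
-w'=\bar h_x\,\bar f(\tilde x,u_0+y,t,\delta)+\bar Tu_0'+\bar h_t+\bar h_\delta\delta',
\]
where the derivatives of $\bar h$ are evaluated at $(\tilde x,u_0,t,\delta)$. The right-hand side vanishes if $\tilde x=x$, $y=0$ and $\delta=\delta'=0$. Its derivative with respect to $y$ is close to $M_*=I$. With \eqref{eq:gron}, and after shrinking the neighbourhood and the interval, we obtain
\[
|w'+y|\le\tfrac\eta2Y+c\,\eps,\qquad|y(t_1)|\le c\,\eps .
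\]
If $Y>2c\eps/\eta$, all hypotheses of Proposition~\ref{prop:apriori} hold, which is impossible. So $Y\le2c\eps/\eta$. By \eqref{eq:gron} and $u_1=U$, all unknowns deviate by $O(\eps)$.

For small $\eps$, this bound and continuity show that the perturbed solution cannot leave the neighbourhood. Thus \eqref{eq:pert} holds with $k=2$ on all subintervals of a neighbourhood of $t_*$. Finitely many such neighbourhoods cover $\I$, and chaining the estimates completes the proof.
\end{proof}

\begin{remark}
The proof is local in time. An element may therefore be described by state-space forms with different inputs on overlapping parts of the solution, with defects measured in the form in use. This covers devices that pass from inductive through resistive to capacitive behaviour. Where $\dim\D$ is locally constant we have $\bar T\equiv0$. There the upper bound needs neither (S1) nor (S2), since $\bar h$ can be multiplied by $M_*^{-1}$.
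\end{remark}

\subsection{Necessity of Admissibility}

We call sources, ideal couplers, and positive linear resistors, inductors and capacitors \emph{standard elements}. For a linear time-invariant element, $F$, $\chi$ and $g$ are linear with constant coefficients.

\begin{theorem}[Converse]\label{th:nec}
\begin{itemize}
\item[(i)] Let an element \eqref{eq:ss} not be admissible. Then there is a circuit, made of this element and standard elements and fulfilling Assumption~\ref{ass:wp}, with a smooth solution along which the perturbation index is not at most 2. One resistor may depend on time.
\item[(ii)] Let a linear time-invariant generalised element have the transfer function $Z(s)$. Consider all circuits with regular matrix pencil that consist of copies of it and time-invariant standard elements. They all have index at most 2 if and only if the element is admissible and one of the following holds:
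\begin{equation}\label{eq:alt}
(Z(s)-G)\alpha\equiv0\ \text{ for all ideal }\alpha,\qquad\text{or}\qquad
\alpha^\top(Z(s)-G)\equiv0\ \text{ for all ideal }\alpha .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{eq:alt} is void for strictly admissible elements. A finite library of elements is covered by regarding it as one multiport.

\begin{proof}
For any matrix $E$, an ideal coupler attached to the element can impose $a=Eu$, where $u$ are the voltages of new external ports. These ports draw the currents $E^\top b$.

(i) There are two cases. Either $\alpha^\top G\alpha<0$ for some $\alpha$ at some point $(x_*,a_*,t_*)$. Or $G$ is positive semidefinite everywhere, and $\alpha^\top G\alpha=0>\alpha^\top N\alpha$ at some such point. Let $x(t)$ be the local solution of $x'=\chi(x,a_*,t)$ through this point. Put $g_0(t)=-\alpha^\top G\alpha>0$ along this solution in the first case, and $g_0=0$ in the second.

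Take $E=[\,\alpha\ \ a_*\,]$ and hold the second external port at voltage 1. To the first port, with voltage $u$, connect three branches in parallel: a current source, a resistor $R$ in series with an inductor $L$, and (in the first case only) a conductance $g_0(t)$ in series with a capacitor $C$. The equations are
\begin{gather*}
x'=\chi(x,a_*+\alpha u,t),\qquad Li_L'=u-Ri_L,\qquad Cv_C'=g_0(u-v_C),\\
0=\alpha^\top r(x,a_*+\alpha u,t)+g_0(u-v_C)+i_L-i_{\mathrm{src}}(t).
\end{gather*}
Choose $i_{\mathrm{src}}$ so that $u=i_L=v_C=0$ gives a solution. Choose $C,L>0$ with
\begin{equation}\label{eq:tune}
\alpha^\top N\alpha-g_0^2/C+1/L=0\qquad\text{at }t_* ,
\end{equation}
which is possible in both cases. In the notation of Lemma~\ref{lem:test}, $h_u=\alpha^\top G\alpha+g_0$ along the solution. This vanishes identically in the first case and to second order at $t_*$ in the second. The left-hand side of \eqref{eq:tune} is $h_xf_u$, so the lemma applies.

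Finally, a vector of $\D$ that is ideal in every element has zero voltage and current on all resistors, inductors and capacitors. Both external voltages therefore vanish. Then so do $a$ and $b=Ga$ at the element, and hence all remaining components. Thus Assumption~\ref{ass:wp} holds.

(ii) For large $s$, the solutions $z_0\mathrm e^{st}$ of $F=0$ form a space of dimension at least $n$, and they solve \eqref{eq:el}. They are therefore exactly those of \eqref{eq:el}, which are parametrised by $a$ and have $b=Z(s)a$. So the pencil of a circuit is regular if and only if $T(s)=J+B^\top Z(s)B$ is invertible for large $s$. Here $Z$ stacks all elements.

Suppose that the element is admissible and fulfils one alternative of \eqref{eq:alt}. Standard elements fulfil both. If Assumption~\ref{ass:wp} failed for $\alpha=Bd$, then $T(\infty)d=0$ and $d^\top T(\infty)=0$. This would give $T(s)d\equiv0$ or $d^\top T(s)\equiv0$. So every regular circuit fulfils the assumption. As $\D$ is constant, Theorem~\ref{th:diff} applies.

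Conversely, suppose that all regular circuits have index at most 2. By the Kronecker form \cite{BCP}, the inverse of each of their pencils is $O(s)$. Load the external ports with standard elements, and let $P(s)$ be the sum of $E^\top Z(s)E$ and the admittance of the load. The pencil of this circuit is regular if $\det P\not\equiv0$. In that case $P^{-1}$ is its response to injected currents, so $P^{-1}=O(s)$.

If the element is not admissible, take $E=\alpha$ and the load from (i), with $M$ in place of $N$ in \eqref{eq:tune}. Then
\[
P(s)=\alpha^\top Z(s)\alpha+\frac{g_0Cs}{g_0+Cs}+\frac1{Ls+R}=O(s^{-2}),
\]
and $P\not\equiv0$ for a suitable $R>0$. This contradicts $P^{-1}=O(s)$. So the element is admissible.

Now let $\alpha$ be ideal. With $E=\alpha$ and no load, $P=\alpha^\top Z\alpha=O(s^{-2})$, so $\alpha^\top Z\alpha\equiv0$. Next take $E=[\,\alpha\ \ \beta\,]$ with arbitrary $\beta$. Since $(G+G^\top)\alpha=0$, a gyrator can cancel the off-diagonal entries of $E^\top GE$. With this gyrator and a unit resistor at the second port,
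\[
P=\begin{pmatrix}0&p\\ q&1+\beta^\top Z\beta\end{pmatrix},\qquad
p=\alpha^\top(Z-G)\beta,\quad q=\beta^\top(Z-G)\alpha .
\]
Both $p$ and $q$ are $O(s^{-1})$. If $pq\not\equiv0$, then $(P^{-1})_{11}=-(1+\beta^\top Z\beta)/(pq)$ grows at least like $s^2$. Hence $p\equiv0$ or $q\equiv0$ for each $\beta$.

A real vector space is not the union of two proper subspaces. So $\alpha^\top(Z-G)\equiv0$ or $(Z-G)\alpha\equiv0$. The ideal vectors of an admissible element form a subspace, and the same argument applied to that subspace gives \eqref{eq:alt}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Index two without a loop or cutset]
Connect a capacitor to one port of a gyrator and a current source to the other. There is no CV-loop and no LI-cutset. However, the gyrator maps a current at zero voltage to a voltage at zero current, so $\dim\D=1$. By Theorem~\ref{th:diff} the differential index is 2.
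\end{example}

\begin{example}[No differential index]\label{ex:cubic}
A unit inductor in parallel with the conductance $i=v^3$ gives $i_L'=v$ and $v^3+i_L=0$. On $\Lk_2$ we find $v'=-1/(3v)$ for $v\ne0$ and $v'=0$ for $v=0$. By Theorem~\ref{th:diff}(iii) there is no differential index. Nevertheless, by Theorem~\ref{th:pert} the perturbation index along the zero solution is 2.
\end{example}

\begin{example}[Neither (S1) nor (S2) can be dropped]
Identify $\R^2$ with $\mathbb C$ and consider the two-port
\[
x'=\mu v,\qquad i=\lambda t^2v+x
\]
with open terminals, $i=0$, on $\I=[-1,1]$. For $(\lambda,\mu)=(\mathrm i,1)$ it fulfils (S2) but not (S1). For $(\lambda,\mu)=(1+\mathrm i,1-\mathrm i)$ it fulfils (S1) but not (S2). In both cases it is strictly admissible and the circuit is well posed.

Since $\mu/\lambda=-\mathrm i$, the function $x=\eps\,\mathrm e^{-\mathrm i/t}$ gives an exact solution on $[-1,0)$, with $|v|=\eps/(|\lambda|t^2)$. This is unbounded however small $\eps>0$ is. So the zero solution has no finite perturbation index.
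\end{example}

\section{Conclusions}\label{sec:concl}

The index theorem for generalised circuit elements does not depend on a classification into inductances, capacitances and resistances. A sign condition on the two matrices $G$ and $M$ of each element suffices, and the space $\D$ takes over the role of CV-loops and LI-cutsets. The sign condition is also necessary, for nonlinear elements in state-space form and for all linear time-invariant generalised elements.

When an element changes its type, the differential index may cease to exist. Under the sector condition, the perturbation index of a well-posed circuit is still one or two. This condition costs nothing for one-ports and energy-based field models, and neither part of it can be omitted for general multiports.

Theorem~\ref{th:pert} is a stability result along a given smooth solution. It does not assert that every solution continues smoothly through a change of type. That question, and the convergence of time integrators across such points, are not treated here.

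\end{document}
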